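\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bad}{\mathcal{B}}

\begin{document}

\title{Dividing Surfaces for Reaction Dynamics beyond the Normally Hyperbolic Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Just above the energy of a $\mbox{saddle}\times\mbox{centre}\times\cdots\times\mbox{centre}$ equilibrium, a \emph{normally hyperbolic invariant manifold} (NHIM) anchors a dividing surface without recrossings. At higher energies the NHIM can give way to a fractal \emph{trapped set} $\Lambda$, and this construction is lost. We show that every isolating block between reactants and products still contains a dividing surface, smooth away from $\Lambda$, which is crossed once by each reactive trajectory and by no other. This holds for any number of degrees of freedom (DoF), and compact smooth surfaces approach its flux arbitrarily closely.

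We then determine how large such surfaces have to be. Suppose that $\Lambda$ has one dominant hyperbolic mode which connects it to both reactants and products. Then the least value of $(\mbox{excess flux})+\varepsilon\,(\mbox{area})$ is comparable to $\int\min\{1,\varepsilon/\dist(x,\Lambda)\}\,d\mu$. For a 2-DoF system with such a chaotic saddle of dimension $D$, a recrossing-free surface of finite area exists if and only if $D<2$. For $D>2$ the least excess flux attainable with area $A$ is of order $A^{-(3-D)/(D-2)}$.
\end{abstract}

\tableofcontents

\section{Introduction}

Transition state theory (TST) estimates the rate of a reaction by the flux through a surface that separates reactants from products. In Wigner's formulation \cite{Wigner} the surface lies in phase space, and the estimate is exact under two conditions:
\begin{enumerate}
\item each reactive trajectory crosses the surface once;
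\item no nonreactive trajectory crosses it.
\end{enumerate}
Otherwise the flux is too large, and variational TST looks for the surface that makes it smallest \cite{Keck}.

For two degrees of freedom (DoF), Pechukas and Pollak obtained a surface with these properties from a periodic orbit, provided that the transition state is unique \cite{PP}. For $n$ DoF the role of this orbit is played by a normally hyperbolic invariant manifold (NHIM) \cite{Toller,MacKay90,WWJU,WW04}. Waalkens and Wiggins \cite{WW09} gave geometrical models of the resulting structures near a saddle. They use a truncated normal form with nonresonant bath frequencies. In its coordinates the NHIM is $q_1=p_1=0$, the dividing surface is $q_1=p_1$, and the sign of the integral $I=q_1p_1$ decides whether a trajectory reacts.

MacKay and Strub \cite{MS} removed the need for a normal form. They construct dividing surfaces wherever the transition state is a NHIM of codimension two, and follow them through changes of topology. Smooth surfaces of locally minimal flux are characterised in \cite{MacKay94,MS,MacKay21}; they are built on invariant submanifolds of codimension two.

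As the energy grows, normal hyperbolicity can fail \cite{AB}, and the trapped trajectories can form a chaotic tangle. In the collinear hydrogen exchange reaction, for example, none of the periodic orbit dividing surfaces is then free of recrossings \cite{Davis,KW}. It is commonly expected that a sufficiently flexible surface in phase space would still give the exact rate. To our knowledge, it has not been determined how complicated such a surface must be.

The purpose of this paper is to answer that question. Theorem~\ref{t1} shows that the saddle plane model of \cite{WW09}, including its recrossing-free surface, holds exactly with no restriction on the energy or on the trapped dynamics. Its proof is elementary. The main results are Theorems~\ref{t2} and~\ref{t3}. They give matching upper and lower bounds for the area needed to suppress recrossing, in terms of the geometry of the trapped set alone.

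We use several older ideas. Exit times in isolating blocks, and Lyapunov functions made from them, go back to Conley and Easton \cite{CE} and Wilson and Yorke \cite{WY}; see also \cite{Artigue}. The passage from functions to surfaces by the coarea formula is that of continuous max-flow min-cut theory \cite{Strang}. The idea of balancing the distances to the stable and unstable sets comes from Sj\"ostrand's escape function \cite{Sj}. The size of an interface is used as a selection principle, in a different transport problem, in \cite{Froyland}.

\section{Reaction Regions and Phase Space Transition State Theory}

We consider a smooth Hamiltonian $H$ on a symplectic manifold of dimension $2n\ge4$, with vector field $X$ and flow $\phi_t$. The energy surface $\Sigma(h)=H^{-1}(h)$ has dimension $m=2n-1$. It carries the Liouville measure $\mu$ and the flux form $\iota_X\mu$. Distances and areas refer to a fixed metric compatible with the symplectic form, such as the Euclidean metric on $\R^{2n}$.

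We write $f\lesssim g$ for $f\le Cg$, and $f\asymp g$ if also $g\lesssim f$. The constants $c,C>0$ depend on the system, the region and the metric, but never on the dividing surface.

\subsection{The reaction region}

A \emph{reaction region} is a compact $m$-dimensional submanifold $N\subset\Sigma(h)$, on which $dH\ne0$, with the following properties:
\begin{itemize}
\item Its boundary is the disjoint union of two nonempty closed parts, $\partial_R$ (reactants) and $\partial_P$ (products).
\item Trajectories are tangent to the boundary only from outside. That is, if $b$ is a defining function of $\partial N$, positive inside $N$, then $b=Xb=0$ implies $X^2b<0$.
\end{itemize}
For example, let $H=|P|^2/2+V(Q)$, where $V$ tends to infinity in the slab $|Q_1|\le L$ and the force points outwards on both of its faces. The part of $\Sigma(h)$ above the slab is then a reaction region whenever it reaches both faces and $h$ is a regular value of $V$ and of its restrictions to the faces. The slab may contain any number of saddles and wells.

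By a trajectory we always mean a maximal orbit segment in $N$. Let $\tau_+(x)$ be the time until the trajectory through $x$ leaves $N$, let $\tau_-(x)$ be the time since it entered, and put $T=\tau_++\tau_-$. We define
\[
\Gamma^s=\{\tau_+=\infty\},\qquad\Gamma^u=\{\tau_-=\infty\},\qquad\Lambda=\Gamma^s\cap\Gamma^u .
\]
The \emph{trapped set} $\Lambda$ takes the place of the NHIM.

Outside $\Gamma^s$ we set $\ell_+=0$ or $1$ according as the trajectory leaves through $\partial_R$ or $\partial_P$. Outside $\Gamma^u$ we define $\ell_-$ from the entrance in the same way. A trajectory with $T<\infty$ is \emph{reactive} if $\ell_+\ne\ell_-$, and \emph{nonreactive} otherwise.

The region $N$ is an isolating block, so $\tau_\pm:N\to[0,\infty]$ are continuous \cite{CE} and $\ell_\pm$ are locally constant. Trajectories with $T>0$ meet $\partial N$ transversally, so $\tau_\pm$ are smooth on them where finite. Reactive trajectories have $T\ge t_0$ for some $t_0>0$. By compactness, the transversality is uniform on $\{T\ge t_0\}$.

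Let $\nu=|\iota_X\mu|$ be the flux measure on the entrance points. We regard it as a measure on trajectories. Outside $\Gamma^u$ we have $d\mu=d\nu\,dt$. Since $\mu(N)<\infty$, it follows that $T<\infty$ for $\nu$-almost every trajectory. By this and its time reverse, $(\Gamma^s\cup\Gamma^u)\setminus\Lambda$ has measure zero. The exact reactive flux is
\[
\Phi=\nu\{\ell_-=0,\ \ell_+=1\}.
\]

\subsection{Dividing surfaces and their flux}

A \emph{dividing surface} is a smooth hypersurface $S\subset N\setminus\Lambda$ whose complement in $N\setminus\Lambda$ consists of two disjoint open sets, $N_R\supset\partial_R$ and $N_P\supset\partial_P$, lying on opposite sides of $S$. Nothing is required at $\Lambda$. A \emph{compact dividing surface} is a smooth hypersurface that splits all of $N$ in this way. Neither kind has to be connected.

Let $F(S)=\int_S(\iota_X\mu)_+$ be the directional flux from $N_R$ to $N_P$. Let $A(S)$ be the $(2n-2)$-dimensional area, and call
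\[
E(S)=F(S)-\Phi
\]
the \emph{excess flux}. Removing $\Lambda$ from a compact dividing surface gives a dividing surface with no larger flux or area. Lower bounds therefore need only be proved for the first kind.

\begin{lemma}\label{count}
Let $\bad$ be the union of the nonreactive trajectories that meet the dividing surface $S$. Then $E(S)\ge\nu(\bad)$.
\end{lemma}

\begin{proof}
The map from $S\setminus\Gamma^u$ to the entrance points pulls $\nu$ back to $|\iota_X\mu|$. By Sard's theorem, almost every trajectory meets $S$ only transversally. By the area formula, $F(S)$ is at least the $\nu$-integral of the number of forward crossings. A forward reactive trajectory has at least one. So does a trajectory in $\bad$, because its crossings alternate in direction and it ends on the side where it began.
\end{proof}

\subsection{The results}

\begin{theorem}\label{t1}
Let $N$ be any reaction region.
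\begin{itemize}
\item[(a)] There are continuous functions $q,p$ on $N$ with $\dot q=q$, $\dot p=-p$, $\Gamma^s=\{q=0\}$ and $\Gamma^u=\{p=0\}$. The integral $I=qp$ is positive precisely on the reactive trajectories.
\item[(b)] The set $\{q=p\}\setminus\Lambda$ is a dividing surface. It is transverse to the flow, and is met once by every reactive trajectory and by no other trajectory. Its flux is $\Phi$, the least possible.
\item[(c)] For every $L>0$ some compact dividing surface has $E(S)\le\nu\{T\ge L\}$. Hence the infimum of the flux over compact dividing surfaces is $\Phi$.
\end{itemize}
\end{theorem}

To measure the size of these surfaces we make two assumptions on $\Lambda\neq\emptyset$. Let $M_t(x)=D\phi_t(x)$ be the linearised flow in the full phase space.

\medskip\noindent{\bf (H1) There is one reactive mode.} Over $\Lambda$ there is a continuous invariant splitting $E^u\oplus E^c\oplus E^s$ with $\dim E^u=\dim E^s=1$. For some $a>0$, all $t\ge0$, and unit vectors $v^u,v^c,v^s$ in these spaces,
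\[
|M_tv^c|\le Ce^{-at}|M_tv^u|,\qquad |M_tv^s|\le Ce^{-at}|M_tv^c| .
\]

Symplecticity forces $E^u$ to expand and $E^s$ to contract (Lemma~\ref{growth}). The strong unstable manifold theorem \cite{HPS} then gives a constant $\delta_0>0$ and, through each $z\in\Lambda$, an embedded $C^1$ arc $W^{uu}(z)$ tangent to $E^u$. This arc contains every $y$ with
\begin{equation}\label{uu}
\dist(\phi_{-t}y,\phi_{-t}z)\le\delta_0\,\|M_{-t}(z)|_{E^u}\|\qquad\mbox{for all }t\ge0 .
\end{equation}
Reversing time gives the arcs $W^{ss}(z)$.

\medskip\noindent{\bf (H2) The reactive mode leads to both sides.} For $j=0$ and $j=1$, each $z\in\Lambda$ is a limit of points of $W^{uu}(z)$ with $\ell_+=j$, and of points of $W^{ss}(z)$ with $\ell_-=j$.

\medskip
The NHIM near a saddle satisfies both assumptions. They do not, however, require $\Lambda$ to be a manifold. Put
\[
d(x)=\dist(x,\Lambda),\qquad J(\varepsilon)=\int_N\min\Big\{1,\frac{\varepsilon}{d(x)}\Big\}\,d\mu(x).
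\]

\begin{theorem}\label{t2}
Assume (H1) and (H2), and let $\varepsilon>0$ be sufficiently small. The constants below do not depend on $\varepsilon$.
\begin{itemize}
\item[(a)] Every dividing surface satisfies $E(S)+\varepsilon A(S)\ge cJ(\varepsilon)$.
\item[(b)] Some compact dividing surface satisfies $E(S)+\varepsilon A(S)\le CJ(\varepsilon)$.
\item[(c)] A dividing surface with $E(S)=0$ and finite area exists if and only if $\int_Nd(x)^{-1}d\mu<\infty$. It can then be chosen with the crossing properties of Theorem~\ref{t1}(b).
\end{itemize}
\end{theorem}

Let $E_*(A)$ be the infimum of $E(S)$ over the compact dividing surfaces of area at most $A$.

\begin{theorem}\label{t3}
Assume (H1) and (H2), and that $\Lambda$ has dimension $D$ in the sense that $\mu\{d\le\rho\}\asymp\rho^{2n-1-D}$ for small $\rho$. Then $D<2n-1$, and a dividing surface with zero excess flux and finite area exists if and only if $D<2n-2$. For large $A$,
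\[
\begin{array}{ll}
E_*(A)=0&\mbox{if }D<2n-2,\\[1mm]
e^{-CA}\le E_*(A)\le e^{-cA}&\mbox{if }D=2n-2,\\[1mm]
E_*(A)\asymp A^{-(2n-1-D)/(D-2n+2)}\quad&\mbox{if }D>2n-2 .
\end{array}
\]
All the assumptions hold, with $D$ the Hausdorff dimension, if $n=2$, $\Lambda$ is a transitive hyperbolic set, and each of $\Gamma^s,\Gamma^u$ meets both $\partial_R$ and $\partial_P$. In that case every compact dividing surface has $E(S)>0$, unless $\Lambda$ is a single periodic orbit.
\end{theorem}

\section{A Model of the Reaction Region in the Saddle Plane}\label{sec:model}

In this section we prove Theorem~\ref{t1}. We do not use (H1) or (H2).

\medskip\noindent{\bf The saddle coordinates.} Put
\[
q=(2\ell_+-1)e^{-\tau_+},\qquad p=(1-2\ell_-)e^{-\tau_-},
\]
with $q=0$ on $\Gamma^s$ and $p=0$ on $\Gamma^u$. These functions are continuous. Since $\dot\tau_\pm=\mp1$, they satisfy (a). As in \cite{WW09}, forward and backward reactive trajectories project to the first and third quadrants of the $(q,p)$-plane.

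\medskip\noindent{\bf Dividing surfaces from clocks.} Let $\mathcal R$ be the open set filled by the reactive trajectories. A \emph{clock} is a smooth function $s$ on $\mathcal R$ with the following properties:
\begin{itemize}
\item $Xs=1$;
\item for some $c_0>0$, $s\le-c_0$ at all entrance points and $s\ge c_0$ at all exit points;
\item $s(x)\to-\infty$ as $x$ tends to a point of $\Gamma^s\setminus\Lambda$, and $s(x)\to+\infty$ as $x$ tends to a point of $\Gamma^u\setminus\Lambda$.
\end{itemize}
Take a smooth function $\eta$ which equals $0$ below $-c_0$ and $1$ above $c_0$, with $\eta'>0$ in between and $\eta(0)=1/2$. On $\mathcal R$ define
\begin{equation}\label{u}
u=\ell_-+(\ell_+-\ell_-)\,\eta(s).
\end{equation}
Put $u=\ell_-$ on the nonreactive trajectories and on $\Gamma^s\setminus\Lambda$, and $u=\ell_+$ on $\Gamma^u\setminus\Lambda$.

By the third property of a clock, $u$ is constant near every point outside $\mathcal R\cup\Lambda$. Hence $u$ is smooth on $N\setminus\Lambda$. By the second property, $u=0$ on $\partial_R$ and $u=1$ on $\partial_P$. For $0<\theta<1$ the level set $\{u=\theta\}$ is therefore a dividing surface. It is met transversally and exactly once by each reactive trajectory, and by no other. Its flux is $\Phi$, which is minimal by Lemma~\ref{count}.

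The function $s=(\tau_--\tau_+)/2$ is a clock, and for it $\{u=1/2\}=\{q=p\}\setminus\Lambda$. This proves (b).

\medskip\noindent{\bf Compact dividing surfaces.} Let $v:N\to[0,1]$ be smooth, with $v=0$ on $\partial_R$ and $v=1$ on $\partial_P$. By Sard's theorem, almost every level set of $v$ is a compact dividing surface. The coarea formula gives
\begin{equation}\label{coarea}
\int_0^1F(\{v=\theta\})\,d\theta=\int_N(Xv)_+\,d\mu,\qquad
\int_0^1A(\{v=\theta\})\,d\theta\asymp\int_N|\nabla v|\,d\mu .
\end{equation}
Fix a smooth nondecreasing function $\chi$ which equals $0$ on $[0,1]$ and $1$ on $[2,\infty]$. Take
\[
v=\big(1-\chi(2\tau_+/L)\,\chi(2\tau_-/L)\big)\,u .
\]
This function vanishes near $\Lambda$, so it is smooth on $N$. It equals $u$ on $\partial N$ and on all trajectories with $T<L$. Along any other trajectory, $\chi(2\tau_-/L)$ is nondecreasing and $\chi(2\tau_+/L)$ decreases by at most $1$. The cutoff thus adds at most $1$ to $\int(Xu)_+\,dt$. Therefore $\int(Xv)_+\,d\mu\le\Phi+\nu\{T\ge L\}$, and (c) follows from \eqref{coarea}. \qed

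\section{Structure of the Trapped Set for $n$-DoF}

From now on we assume (H1) and (H2). We show that at every small scale near $\Lambda$, trajectories of all four types $(\ell_-,\ell_+)$ lie next to each other in comparable amounts.

\subsection{Stretching along trajectories}

We write $|M|$ for the Frobenius norm. The singular values $\sigma_1\ge\sigma_2\ge\cdots$ of a symplectic matrix come in reciprocal pairs. Hence $|M^{-1}|=|M|\ge|\mathrm{Id}|$, and $\sigma_2\ge1$ because $n\ge2$.

\begin{lemma}\label{growth}
After decreasing $a$, the following hold for all orbit segments in $N$ and $t,t'\ge0$:
\begin{equation}\label{est}
|M_t|\gtrsim e^{at},\qquad
|M_{t+t'}(x)|\asymp|M_{t'}(\phi_tx)|\,|M_t(x)|,\qquad
|\nabla M_t|\lesssim|M_t|^2 .
\end{equation}
On $\Lambda$ we have $|M_t|\asymp\|M_t|_{E^u}\|$. The same statements hold for the reversed flow.
\end{lemma}

\begin{proof}
Choose $t_1$ so that $M_{t_1}$ stretches $E^u$ at least four times as much as $E^{cs}=E^c\oplus E^s$. Extend both bundles continuously to a small neighbourhood $U$ of $\Lambda$. There $M_{t_1}$ preserves a narrow cone field around $E^u$, and $M_{-t_1}$ preserves one around $E^{cs}$. Moreover $M_{t_1}$ stretches the first cone at least twice as much as the second.

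Given a segment in $U$ of duration $jt_1$, transport $E^u$ forwards from its beginning and $E^{cs}$ backwards from its end. This gives an invariant line and an invariant hyperplane along the segment, with angle bounded below. The line dominates by a factor $2$ at each step. On every subsegment, $|M|$ is therefore comparable to the stretching of the line, which is multiplicative. Also $1\le\sigma_2\lesssim2^{-j}\sigma_1$. This proves the first two estimates in $U$, and the statement about $\Lambda$.

Points with $\tau_+$ and $\tau_-$ both large lie in $U$. Hence any segment in $N$ lies in $U$ apart from two end pieces of bounded duration, and these only change the constants.

Finally, differentiate the variational equation with respect to the initial point. Variation of constants gives
\[
\nabla M_t=\int_0^tM_{t-t'}(\phi_{t'}x)\,\Theta(M_{t'}\,\cdot\,,M_{t'}\,\cdot\,)\,dt',
\]
where $\Theta$ is a bounded tensor, equal to $D^2X$ in Euclidean space. By the first two estimates, the integrand is $\lesssim|M_t|\,|M_{t'}|\lesssim|M_t|^2e^{-a(t-t')}$. This gives the third.
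\end{proof}

The total stretching in the future and in the past of a point is measured by
\[
w_\pm(x)=|M_{\pm\tau_\pm(x)}(x)|,\qquad r(x)=\max\{1/w_+(x),\,1/w_-(x)\},
\]
where $w_\pm=\infty$ if $\tau_\pm=\infty$. The functions $1/w_\pm$ are continuous, and $\Lambda=\{r=0\}$. By \eqref{est}, for $0\le t\le\tau_+(x)$,
\begin{equation}\label{wflow}
w_+(\phi_tx)\asymp w_+(x)/|M_t(x)|,\qquad w_-(\phi_tx)\asymp w_-(x)\,|M_t(x)| .
\end{equation}
On $\{T\ge t_0\}$, wherever $w_\pm$ is finite,
\begin{equation}\label{wder}
|\nabla\tau_\pm|\lesssim w_\pm,\qquad|\nabla w_\pm|\lesssim w_\pm^2,\qquad|Xw_\pm|\lesssim w_\pm .
\end{equation}
The first bound comes from differentiating $b(\phi_{\pm\tau_\pm}x)=0$ and using uniform transversality. The second follows from the first and \eqref{est}. The third follows from $w_\pm(\phi_tx)=|M_{\pm\tau_\pm(x)}(x)M_t(x)^{-1}|$.

\subsection{A model of the trapped set at small scales}

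\begin{lemma}\label{box}
Let $x_k\in N$ and $\rho_k\to0$ satisfy $r(x_k)/\rho_k\to0$. After passing to a subsequence, there are a constant $C_1$, nondegenerate compact intervals $\mathsf A\supset\mathsf A_0,\mathsf A_1$ and $\mathsf B\supset\mathsf B_0,\mathsf B_1$, a cube $\mathsf G\subset\R^{m-2}$, and $C^1$ embeddings
\[
\Psi_k:\mathsf A\times\mathsf B\times\mathsf G\to B(x_k,\rho_k)\subset N .
\]
The map $\Psi_k$ multiplies distances by factors between $\rho_k/C_1$ and $C_1\rho_k$. At the point $\Psi_k(\alpha,\beta,\gamma)$:
\begin{itemize}
\item[(i)] $w_\pm\ge1/(C_1\rho_k)$;
\item[(ii)] if $\alpha\in\mathsf A_j$, then $\ell_+=j$ and $w_+\le C_1/\rho_k$;
\item[(iii)] if $\beta\in\mathsf B_j$, then $\ell_-=j$ and $w_-\le C_1/\rho_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t_k^\pm$ be the first times at which $|M_{\pm t}(x_k)|=1/\rho_k$. They tend to infinity. By \eqref{wflow}, so do the remaining times $\tau_\pm(x_k)-t_k^\pm$. Hence the segments $\phi_{[-t_k^-,t_k^+]}x_k$ approach $\Lambda$ uniformly. Identify $T_{x_k}\Sigma(h)$ isometrically with $\R^m$, and put $e_k(v)=\exp_{x_k}(\rho_kv)$ for $|v|\le\delta_1$. Here $\delta_1<1$ is a small constant.

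\emph{Distortion.} We claim that for $-t_k^-\le t\le t_k^+$ the point $\phi_te_k(v)$ lies in $N$, and
\begin{equation}\label{distort}
\frac12\le\frac{|M_t(e_k(v))|}{|M_t(x_k)|}\le2,\qquad
\dist(\phi_te_k(v),\phi_tx_k)\le2|v|\rho_k|M_t(x_k)| .
\end{equation}
As long as all these orbits remain in $N$, \eqref{est} shows that $1/|M_t|$ has bounded gradient. Since $1/|M_t(x_k)|\ge\rho_k$, the first estimate holds if $\delta_1$ is small. Integrating it along a ray gives the second. The distance is thus at most $2\delta_1$, so the orbits cannot reach $\partial N$. This proves the claim. Together with \eqref{wflow}, it gives (i) on the whole image of $e_k$.

\emph{The limit maps.} By \eqref{est} and \eqref{distort}, the maps $G_k^\pm=\phi_{\pm t_k^\pm}\circ e_k$ have bounded first and second derivatives. A subsequence converges in $C^1$ to maps $G^\pm$ with $G^\pm(0)=z^\pm\in\Lambda$. Apply \eqref{distort} at time $t_k^+-t$, use \eqref{est}, and let $k\to\infty$. We obtain
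\[
\dist(\phi_{-t}G^+(v),\phi_{-t}z^+)\lesssim\frac{|v|}{|M_{-t}(z^+)|}\asymp|v|\,\|M_{-t}(z^+)|_{E^u}\|\qquad(t\ge0).
\]
By \eqref{uu}, $G^+$ maps a neighbourhood of $0$ into $W^{uu}(z^+)$. Let $\alpha(v)$ be the signed arc length from $z^+$ to $G^+(v)$. In the same way $G^-$ maps into $W^{ss}(z^-)$ and defines a function $\beta(v)$.

\emph{Independence of $\alpha$ and $\beta$.} Put $y_k=\phi_{-t_k^-}x_k$. By \eqref{est} there is a unit vector $\xi_k$ with $|M_{t_k^-+t_k^+}(y_k)\xi_k|\gtrsim\rho_k^{-2}$. Each of the two factors of this matrix has norm $1/\rho_k$, so $|M_{t_k^-}(y_k)\xi_k|\asymp1/\rho_k$. The unit vector $v_k$ in the direction of $M_{t_k^-}(y_k)\xi_k$ therefore satisfies
\[
\rho_k|M_{t_k^+}(x_k)v_k|\gtrsim1,\qquad|M_{-t_k^-}(x_k)v_k|\lesssim\rho_k,\qquad|dH(v_k)|\lesssim\rho_k .
\]
The last bound uses the invariance of $dH$. Project $v_k$ to $T_{x_k}\Sigma(h)$, which changes it by $O(\rho_k)$, and pass to a limit $v$. Then $d\alpha_0(v)\ne0$ and $d\beta_0(v)=0$. Reversing time gives a vector with the opposite properties.

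We can thus complete $\alpha,\beta$ to $C^1$ coordinates $(\alpha,\beta,\gamma)$ near $0$. Let $\Psi$ be the inverse chart on a small box $\mathsf A\times\mathsf B\times\mathsf G$ centred at $0$, and put $\Psi_k=e_k\circ\Psi$.

\emph{The labels.} By (H2), some parameter in the interior of $\mathsf A$ gives a point of $W^{uu}(z^+)$ with $\ell_+=j$. This point has a neighbourhood $O_j$ on which $\ell_+=j$ and $\tau_+$ is bounded. Take a small interval $\mathsf A_j$ around the parameter. For large $k$, the map $G_k^+\circ\Psi$ sends $\mathsf A_j\times\mathsf B\times\mathsf G$ into $O_j$. Now \eqref{wflow} and \eqref{distort} give (ii). The proof of (iii) is the same.
\end{proof}

In this model a dividing surface must either separate two sets of comparable size or be crossed by nonreactive trajectories. The next lemma makes this quantitative.

\begin{lemma}\label{local}
There is $\kappa\ge1$ with the following property. Let $S$ be a dividing surface, let $0<\rho\le1/\kappa$, and let $r(x)\le\rho/\kappa$. Then the ball $B=B(x,\rho)$ meets $\Lambda$, and
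\begin{equation}\label{loc}
\rho\,A(S\cap B\cap Y_\rho)+\mu(\bad\cap B\cap Z_\rho)\ge\rho^m/\kappa ,
\end{equation}
where $Y_\rho=\{\rho/\kappa\le r\le\kappa\rho\}$ and $Z_\rho=\{\rho/\kappa\le1/w_+\le\kappa\rho\}$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $(S_k,x_k,\rho_k)$ for each $\kappa=k$. Apply Lemma~\ref{box}, and consider $k>C_1$.

Fix $\gamma$, and take a rectangle in the $(\alpha,\beta)$-plane whose sides lie at points of $\mathsf A_0,\mathsf A_1$ and $\mathsf B_0,\mathsf B_1$. The continuous function $q\circ\Psi_k$ has opposite signs on one pair of opposite sides, and $p\circ\Psi_k$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem they have a common zero. Hence $B$ meets $\Lambda$.

Now choose $\alpha_j\in\mathsf A_j$, $\beta_j\in\mathsf B_j$ and $\gamma\in\mathsf G$ independently and uniformly at random. Consider the image under $\Psi_k$ of the path made of two straight segments,
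\[
(\alpha_0,\beta_0,\gamma)\longrightarrow(\alpha_1,\beta_0,\gamma)\longrightarrow(\alpha_1,\beta_1,\gamma).
\]
The first segment is covered by (iii) and the second by (ii). Together with (i), this places the path in $Y_{\rho_k}$, and in particular outside $\Lambda$. Its end points lie in $Z_{\rho_k}$.

The initial point is on a trajectory from $\partial_R$ to $\partial_R$, and the final point is on a trajectory from $\partial_P$ to $\partial_P$. If neither is in $\bad$, then they lie in $N_R$ and $N_P$ respectively, and the path meets $S_k$. So with probability one, an end point is in $\bad$ or a segment meets $S_k$.

The probability of the first event is at most $C_2\rho_k^{-m}\mu(\bad\cap B\cap Z_{\rho_k})$. Projection along the $\alpha$-axis or the $\beta$-axis does not increase area. Hence the probability of the second event is at most $C_2\rho_k^{1-m}A(S_k\cap B\cap Y_{\rho_k})$. Here $C_2$ does not depend on $k$. Thus \eqref{loc} holds for large $k$, which is a contradiction.
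\end{proof}

\noindent{\bf Stretching and distance.} We can now show that
\begin{equation}\label{rd}
r(x)\asymp d(x)\qquad\mbox{on }N .
\end{equation}
By \eqref{wder}, the continuous functions $1/w_\pm$ have bounded gradient near $\Lambda$ wherever they are nonzero. They vanish on $\Lambda$, so $r\lesssim d$. If $0<r(x)\le\kappa^{-2}$, then Lemma~\ref{local} with $\rho=\kappa r(x)$ gives $d(x)\le\kappa r(x)$. Away from $\Lambda$ both functions are bounded above and below.

\section{The Area of the Dividing Surface for $n$-DoF}

In this section we prove Theorem~\ref{t2} and the first part of Theorem~\ref{t3}. By \eqref{rd}, we may replace $d$ by $r$ in the definition of $J$.

\subsection{The lower bound}

By \eqref{est} and \eqref{wflow}, each trajectory spends a bounded time in $Z_\rho$, uniformly in $\rho$. Hence Lemma~\ref{count} gives
\[
\mu(\bad\cap Z_\rho)\lesssim\nu(\bad)\le E(S).
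\]
Integrate \eqref{loc} over all centres $x$ with $r(x)\le\rho/\kappa$. The centres whose ball contains a given point have measure $\lesssim\rho^m$. Therefore
\[
\rho\,A(S\cap Y_\rho)+E(S)\gtrsim\mu\{r\le\rho/\kappa\} .
\]
Apply this to $\rho=2^j\varepsilon$ for all $j\ge0$ with $2^j\varepsilon\le1/\kappa$, multiply by $2^{-j}$, and add. The sets $Y_{2^j\varepsilon}$ have bounded overlap. With $r_0=1/(2\kappa^2)$ we obtain
\[
\varepsilon A(S)+E(S)\gtrsim\sum_j2^{-j}\mu\{r\le2^j\varepsilon/\kappa\}\gtrsim\int_{\{r\le r_0\}}\min\{1,\varepsilon/r\}\,d\mu .
\]
The last integral is $\gtrsim\varepsilon$, since $\{r\le r_0\}$ is a neighbourhood of $\Lambda$. The integral over the rest of $N$ is $\lesssim\varepsilon$. This proves Theorem~\ref{t2}(a).

\subsection{The upper bound}

The surface of Theorem~\ref{t1} cuts each reactive trajectory where the past and future \emph{times} agree. To control the area, we cut instead where the past and future \emph{stretchings} agree.

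\medskip\noindent{\bf A balanced clock.} On $\mathcal R$ put $g=\log(w_-/w_+)$ and $f=\psi(g)$. Here $\psi$ is smooth and nondecreasing, equals $0$ below $-1$ and $1$ above $1$, and has $\psi(0)=1/2$. Define
\begin{equation}\label{clock}
s(x)=\int_{-\tau_-(x)}^0f(\phi_tx)\,dt-\int_0^{\tau_+(x)}\big(1-f(\phi_tx)\big)\,dt .
\end{equation}
Then $Xs=f+(1-f)=1$.

At an entrance point $w_-=|\mathrm{Id}|\le w_+$, so $g\le0$. By \eqref{wder}, $Xg$ is bounded, so $f\le3/4$ for a fixed time after entrance. Hence $s\le-c_0$ at entrance points. In the same way, $g\ge0$ and $s\ge c_0$ at exit points.

Each reactive trajectory thus contains a point $x_*$ with $g(x_*)=0$. By \eqref{est}, \eqref{wflow} and \eqref{wder},
\[
2a|t|-C\le\operatorname{sign}(t)\,g(\phi_tx_*)\le C|t| .
\]
So $f=0$ before, and $f=1$ after, an interval of bounded duration around $x_*$. It follows that $s(\phi_tx_*)=t+O(1)$. In particular, $g\to\pm\infty$ forces $s\to\pm\infty$. Since $g\to-\infty$ at $\Gamma^s\setminus\Lambda$ and $g\to+\infty$ at $\Gamma^u\setminus\Lambda$, the function $s$ is a clock.

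\medskip\noindent{\bf The gradient of the clock.} Let $|s(x)|\le c_0$. Then $x$ is within a bounded time of $x_*$, so $w_+(x)\asymp w_-(x)\asymp1/r(x)$. Differentiate \eqref{clock}.

The end point terms are bounded by $|\nabla\tau_\pm|\lesssim1/r(x)$. The integrands involve $\nabla f(\phi_tx)M_t(x)$, which vanishes unless $|t|\le C$. For such $t$ the matrix $M_t$ is bounded, and $|\nabla f|\lesssim w_++w_-\lesssim1/r(x)$ by \eqref{wder}. Therefore the function $u$ in \eqref{u} satisfies
\begin{equation}\label{gradu}
|\nabla u|\lesssim1/r\qquad\mbox{on }N\setminus\Lambda .
\end{equation}

\noindent{\bf Proof of Theorem~\ref{t2}(b).} Put $\chi_\varepsilon=\chi(\varepsilon w_+)\chi(\varepsilon w_-)$ and $v=(1-\chi_\varepsilon)u$. For small $\varepsilon$, the function $\chi_\varepsilon$ is smooth and supported in $\{T\ge t_0\}\setminus\partial N$. It equals $1$ where $r\le\varepsilon/2$ and $0$ where $r\ge\varepsilon$. By \eqref{wder},
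\[
|X\chi_\varepsilon|+\varepsilon|\nabla\chi_\varepsilon|\lesssim1 .
\]
Using \eqref{coarea}, \eqref{gradu} and $\int(Xu)_+\,d\mu=\Phi$, we find
\[
\int_0^1(E+\varepsilon A)(\{v=\theta\})\,d\theta\lesssim\mu\{r\le\varepsilon\}+\varepsilon\int_{\{r>\varepsilon/2\}}\frac{d\mu}{r}\lesssim J(\varepsilon).
\]
Some regular level set of $v$ satisfies the same bound.

\medskip\noindent{\bf Proof of Theorem~\ref{t2}(c).} Suppose that $1/d$ is integrable. By \eqref{gradu} and the coarea formula on $N\setminus\Lambda$, almost every level set of $u$ has finite area. By Section~\ref{sec:model}, each of these level sets has the required crossing properties.

Conversely, if $E(S)=0$, then (a) gives $A(S)\ge cJ(\varepsilon)/\varepsilon$. As $\varepsilon\to0$, the quotient $J(\varepsilon)/\varepsilon$ increases to $\int_Nd(x)^{-1}d\mu$. \qed

\subsection{The role of the dimension}

Theorem~\ref{t1}(c) and Theorem~\ref{t2}(a) show that $J(\varepsilon)\to0$, so $\mu(\Lambda)=0$. Under the assumption of Theorem~\ref{t3}, the codimension $\sigma=2n-1-D$ is therefore positive. Summing over dyadic values of $d$ gives
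\[
J(\varepsilon)\asymp\varepsilon\quad(\sigma>1),\qquad
J(\varepsilon)\asymp\varepsilon\log(1/\varepsilon)\quad(\sigma=1),\qquad
J(\varepsilon)\asymp\varepsilon^\sigma\quad(\sigma<1).
\]
Thus $1/d$ is integrable exactly when $\sigma>1$. Moreover, Theorem~\ref{t2} gives
\[
E_*(A)\ge cJ(\varepsilon)-\varepsilon A,\qquad\mbox{and}\qquad E_*(A)\le CJ(\varepsilon)\quad\mbox{if }A\ge CJ(\varepsilon)/\varepsilon .
\]
For $\sigma>1$, let $\varepsilon\to0$ in the second inequality. For $\sigma\le1$, choose $\varepsilon$ so that $J(\varepsilon)/\varepsilon$ is a large multiple of $A$ in the first inequality, and a small multiple of $A$ in the second. This means $\log(1/\varepsilon)\asymp A$ if $\sigma=1$, and $\varepsilon\asymp A^{-1/(1-\sigma)}$ if $\sigma<1$. The three estimates of Theorem~\ref{t3} follow.

\section{Implications for 2-DoF Systems}

We now prove the rest of Theorem~\ref{t3}. Let $n=2$, and let $\Lambda$ be transitive and hyperbolic. It is locally maximal by construction. We use the standard theory of such sets \cite{FH}: local product structure, bounded distortion, and the fact that an orbit which converges to $\Lambda$ is asymptotic to a single orbit of $\Lambda$.

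\medskip\noindent{\bf The assumptions (H1) and (H2).} Let $E^c$ be the symplectic complement of $E^u\oplus E^s$. On this plane $M_t$ preserves area and the vector field $X$, so $M_t$ and its inverse grow at most linearly there. This gives (H1).

For each $j$, there is by assumption a point of $\Gamma^u$ with $\ell_+=j$. Its backward orbit meets $W^{uu}(z_1)$ for some $z_1\in\Lambda$. By continuity, $W^{uu}(z')$ contains a point with $\ell_+=j$ for all $z'$ in a neighbourhood $O$ of $z_1$ in $\Lambda$.

Now let $z\in\Lambda$. By transitivity and local product structure, there are points of $\Lambda\cap W^{uu}(z)$ arbitrarily close to $z$ whose orbits visit $O$ at arbitrarily late times. Pulling back from these visits gives points of $W^{uu}(z)$ with $\ell_+=j$, arbitrarily close to $z$. The same argument applies to $W^{ss}(z)$. This gives (H2).

\medskip\noindent{\bf The dimension of the trapped set.} Let $\lambda^u$ be the instantaneous rate of expansion along $E^u$. Let $\delta$ be the root of Bowen's equation $P(-\delta\lambda^u)=0$, where $P$ is the topological pressure. The equilibrium state $\mathfrak m$ of $-\delta\lambda^u$ is an invariant probability measure on $\Lambda$ with the Gibbs property \cite{BR,FH}. That is, for small fixed $\zeta>0$, uniformly in $z\in\Lambda$ and $L\ge0$,
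\[
\mathfrak m\{y:\dist(\phi_ty,\phi_tz)\le\zeta\mbox{ for }0\le t\le L\}\asymp\|M_L(z)|_{E^u}\|^{-\delta}.
\]
We recall how this determines the size of $\Lambda$; compare \cite{PS}. Let $t^\pm$ be the first times at which $|M_{\pm t}(z)|=1/\rho$. Let $\Omega$ be the set of points of $\Lambda$ that stay $\zeta$-close to the orbit of $z$ during $[-t^-,t^+]$. By invariance and Lemma~\ref{growth}, $\mathfrak m(\Omega)\asymp\rho^{2\delta}$. Also
\[
\Lambda\cap\phi_{[-c,c]}B(z,c\rho)\subset\Omega\subset\phi_{[-C,C]}B(z,C\rho).
\]
The first inclusion follows as in \eqref{distort}. For the second, use local product structure to join $z$ to a bounded time shift of $y\in\Omega$ by an unstable arc followed by a stable arc. The first arc stays short up to time $t^+$, and the second back to time $-t^-$. By bounded distortion, both have length $\lesssim\rho$.

Since $\mathfrak m$ is invariant, a ball of radius $\rho$ carries a fraction of order $\rho$ of the measure of such a tube. Hence $\mathfrak m(B(z,\rho))\asymp\rho^{1+2\delta}$ for all $z\in\Lambda$ and small $\rho$. It follows that $\Lambda$ has Hausdorff dimension $D=1+2\delta$, and that $\mu\{d\le\rho\}\asymp\rho^{3-D}$.

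\medskip\noindent{\bf Compact surfaces are recrossed.} Suppose that a compact dividing surface $S$ has $E(S)=0$. Then $\mu(\bad)=0$ by Lemma~\ref{count}. By \eqref{loc}, $S$ meets every small ball centred on $\Lambda$, so $\Lambda\subset S$.

If $\Lambda$ is not a periodic orbit, each $z\in\Lambda$ is a limit of other points of $\Lambda$ along both $W^{uu}(z)$ and $W^{ss}(z)$. The plane $T_zS$ would then contain $E^u$, $E^s$ and $X$, which is impossible. This completes the proof of Theorem~\ref{t3}. \qed

\medskip\noindent{\bf All three cases occur.} Consider the geodesic flow, with Hamiltonian $H_0$, on a hyperbolic pair of pants with three funnels. Cut each funnel along a strictly convex circle. Call one circle reactants and the other two products. This defines a reaction region to which Theorem~\ref{t3} applies.

Here $\delta$ is the dimension of the limit set. It takes every value in $(0,1)$ as the boundary lengths vary \cite{McM}, so every $D\in(1,3)$ occurs. The surface is conformal to a plane domain. Up to a change of time, which affects neither flux nor area, these are therefore flows of planar Hamiltonians $|P|^2/2+V(Q)$ at a fixed energy.

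For $n>2$, add to $H_0$ a sufficiently small Hamiltonian of $n-2$ classical spins. Then (H1) and (H2) still hold. The trapped set is the product of the previous one with $(\mathbb S^2)^{n-2}$, and $D=2n-3+2\delta$.

\section{Conclusions}

We have extended the dividing surface and the saddle plane model of \cite{WW09} from a neighbourhood of a saddle to arbitrary reaction regions. Wigner's conditions can always be met if the surface may be singular on the trapped set, and variational TST in phase space always has the exact reactive flux as its infimum.

When there is one reactive mode leading to both sides, the area that this requires is governed by the dimension of the trapped set. The threshold is $2n-2$, the dimension of the dividing surface itself. The NHIM has dimension $2n-3$, so finite area remains possible over a whole range of fractal trapped sets. For 2 DoF, the condition $D<2$ is equivalent to $P(-\lambda^u/2)<0$. This is the pressure condition under which Ikawa \cite{Ikawa} and Gaspard and Rice \cite{GR} found a gap in the spectrum of scattering resonances. Here it appears as the exact criterion for a purely classical problem.

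Our statements concern crossings within $N$; a trajectory that has left may return later. The surfaces are defined from trajectories rather than from a normal form, and they need not be spheres. Theorem~\ref{t1} covers trapped sets with elliptic islands or with several competing unstable directions. Theorems~\ref{t2} and~\ref{t3} do not, and the relation between area and excess flux in those cases remains open.

\end{document}
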